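# Minimal Lax Pairs and Non-Degeneracy for Reductions of the Hirota–Miwa Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plane wave reductions of the Hirota–Miwa equation are the three-term Gale–Robinson recurrences, and each of them projects to a symplectic map. For every such recurrence of order $N$ with positive constant coefficients, we construct a Lax pair whose size is the lattice width $w<\sqrt{4N/3}$ of an explicit quadrilateral. We prove that no smaller Lax pair linearizes the map on the Jacobian of its spectral curve, and that $w=2$ exactly for the discrete Toda and discrete KdV families. We also prove that Liouville tori satisfying Kolmogorov's non-degeneracy condition fill almost all of the positive orthant, with a single exception, the Lyness 5-cycle. In every other case the spectral invariants generate all rational first integrals, and there are positive periodic orbits of every sufficiently large period.

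## 1 Introduction

Much of soliton theory can be derived from one bilinear relation on $\mathbb Z^3$, the Hirota–Miwa equation
$$T_1T_{-1}=T_2T_{-2}+T_3T_{-3},\tag{1.1}$$
in which $T_{\pm i}$ is the tau function with its $i$th argument moved by $\pm1$. Suppose that, up to the exponential of a quadratic form, $T$ depends on a single linear combination $m$ of its arguments. Then (1.1) becomes a three-term Gale–Robinson recurrence
$$\tau_{m+N}\tau_m=\alpha\,\tau_{m+a}\tau_{m+N-a}+\beta\,\tau_{m+c}\tau_{m+N-c},\qquad 1\le a<c\le N/2.\tag{1.2}$$
We assume that $\gcd(a,c,N)=1$, since otherwise the recurrence decouples, and that $\alpha,\beta$ are positive constants. The cluster structure of (1.2) reduces it to a symplectic map called the U-system [12, 13, 17].

Hone, Kouloukas and Ward [20] obtained a $c\times c$ Lax pair for (1.2) and proved Liouville integrability in particular examples. They observed that their spectral curve can have larger genus than the dimension of the Liouville tori, and that two families, of Toda and KdV type, also have $2\times2$ Lax pairs. Integrability was proved for infinite families in [18, 19]. The recurrences also belong to the dimer systems of Goncharov and Kenyon [16, 21]. That theory supplies commuting Hamiltonians, theta function solutions [10, 15], a description of positive solutions by Harnack curves [23], and loop group realizations [11]. We therefore do not claim Liouville integrability itself as new.

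This paper answers two further questions for all $(N,a,c)$ and all positive $\alpha,\beta$.

The first is how small a Lax pair can be. Let $w$ be the least value of $\frac12\sum|k_j|$ over non-zero $k\in\mathbb Z^4$ with
$$k_1+k_2+k_3+k_4=0,\qquad (c-a)k_2+ck_3+(N-a)k_4=0 .$$
Theorem 4.1 shows that $w$ is exactly the least size of a Lax pair that linearizes the U-system on the Jacobian of its spectral curve. One has $w\le c$ and $w<\sqrt{4N/3}$, whereas $c$ can be as large as $N/2$.

The second is whether the frequencies vary independently from torus to torus, which Liouville integrability does not guarantee. Theorem 5.1 shows that they do, unless
$$(N,a,c)=(7,1,3)\quad\text{and}\quad\beta=\alpha^2,\tag{1.3}$$
when the U-system is the Lyness 5-cycle. Rotation numbers of planar maps were studied in [4, 7], but we know of no earlier result of this kind for U-systems of higher dimension.

Several of the tools are borrowed. The Lax matrices come from a staircase construction, as in [26]. The lower bound on their size uses the gonality of curves on toric surfaces, for which we adapt arguments from [5, 22, 25]. The use of monodromy to remove the translation vector from a Jacobian determinant is due to André, Corvaja and Zannier [2], in their work on the Betti map (see also [1, 14]). Applying these tools requires control of the monodromy for every positive value of the coefficients, and we obtain it from an explicit nodal spectral curve.

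Section 2 constructs the spectral curves and linearizes the U-system. We give the details because constant coefficients can make the curves tangent to the toric boundary, which is not the generic situation in dimer theory. Section 3 treats the monodromy, Section 4 the Lax pairs and Section 5 the Liouville tori. Section 6 contains some conclusions.

## 2 Plane wave reductions and their spectral curves

### 2.1 U-systems

For $F=\sum F_jx^j\in\mathbb Z[x]$ write $\tau_m^F=\prod_j\tau_{m+j}^{F_j}$, and similarly for other sequences. Put
$$f=(1-x^a)(1-x^{N-a}),\qquad h=(1-x^c)(1-x^{N-c}),\qquad n=(n_1,n_2,n_3,n_4)=(0,\,c-a,\,c,\,N-a).$$
Let $d_j$ be the greatest common divisor of the differences $n_i-n_l$ with $i,l\ne j$, so that
$$d_1=\gcd(a,N-c),\quad d_2=\gcd(N-a,c),\quad d_3=\gcd(N-a,N-c),\quad d_4=\gcd(a,c).$$
These numbers are pairwise coprime, and their product is $\gcd(a(N-a),c(N-c))$. Comparing roots gives
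$$G:=\gcd(f,h)=(1-x)^2\prod_{j=1}^4\frac{1-x^{d_j}}{1-x}.$$
Write $f=G\hat f$ and $h=G\hat h$. The integers $\hat f(1)$ and $\hat h(1)$ are coprime. The polynomials $\hat f\neq\hat h$ are monic and palindromic, of the same positive degree
$$2g=N+2-d_1-d_2-d_3-d_4.\tag{2.1}$$

**Lemma 2.1.** *The number $g$ is an integer, and the U-system of (1.2) is*
$$\alpha\,u_m^{-\hat f}+\beta\,u_m^{-\hat h}=1,\qquad u_m=\tau_m^G.\tag{2.2}$$

*Proof.* The exchange matrix $(b_{ij})$ of (1.2) is determined by its first row and the recursion of Fordy and Marsh [13]. Comparing coefficients shows that these conditions amount to
$$\sum_{i,j=1}^N b_{ij}x^{i-1}y^{j-1}=\frac{f(x)h(y)-h(x)f(y)}{1-xy}.$$
Up to sign and reversal of the columns, this skew-symmetric matrix is the Bézout matrix of $f$ and $h$. Its rank is therefore $N-\deg G=2g$, and its image consists of the multiples of $G$ of degree less than $N$. So the shifts of $G$ form the palindromic basis that defines the U-system [17]. Dividing (1.2) by its left-hand side gives (2.2). ∎

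Equation (2.2) defines a birational map $\hat\varphi:(u_0,\dots,u_{2g-1})\mapsto(u_1,\dots,u_{2g})$, which is an analytic diffeomorphism of $\mathbb R_{>0}^{2g}$. By [12, Theorem 2.6], it preserves a symplectic form $\hat\omega$ with constant coefficients in the coordinates $\log u_j$.

The substitution $\tau_m\to q^{m^2/2}\tau_m$ with $q>0$ rescales the $u_m$ and preserves condition (1.3). We use it to arrange that $\alpha+\beta=1$. We can then choose distinct real numbers $t_1,\dots,t_4$ such that, with $\kappa_{ij}=t_i-t_j$,
$$\alpha=\frac{\kappa_{13}\kappa_{24}}{\kappa_{12}\kappa_{34}},\qquad \beta=-\frac{\kappa_{14}\kappa_{23}}{\kappa_{12}\kappa_{34}}.$$
After a shift of $m$, the recurrence (1.2) reads
$$\kappa_{12}\kappa_{34}\tau_{m+n_1+n_2}\tau_{m+n_3+n_4}-\kappa_{13}\kappa_{24}\tau_{m+n_1+n_3}\tau_{m+n_2+n_4}+\kappa_{14}\kappa_{23}\tau_{m+n_1+n_4}\tau_{m+n_2+n_3}=0.\tag{2.3}$$

### 2.2 The Newton polygon and the scalar Lax system

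Define
$$\Lambda=\Big\{k\in\mathbb Z^4:\sum k_j=0,\ n\cdot k=0\Big\},\qquad \Delta=\Big\{k\in\mathbb R_{\ge0}^4:\sum k_j=N,\ n\cdot k=c(N-a)\Big\}.$$
Fix $k^*\in\mathbb Z^4$ with $\sum k^*_j=0$ and $n\cdot k^*=1$. Areas are measured with respect to $\Lambda$.

**Lemma 2.2.**

(i) *$\Delta$ is a lattice quadrilateral without parallel sides, of area $N/2$, with $g$ interior lattice points. The side $k_j=0$ has lattice length $d_j$ and primitive inner normal $k\mapsto k_j/d_j$.*

(ii) *The lattice width of $\Delta$ is $w$, and $2\le w\le c$ and $w^2<4N/3$.*

(iii) *$w=2$ if and only if $N=2c$, $c=2a$, $N=a+2c$ or $N=2a+c$.*

*Proof.* (i) The vertices are
$$(N-c,0,0,c),\quad(a,0,N-a,0),\quad(0,c,N-c,0),\quad(0,N-a,0,a).$$
The three non-zero components of the side $k_j=0$ are, up to sign, the differences $n_i-n_l$ with $i,l\neq j$. So its lattice length is $d_j$, and no two sides are parallel.

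For $k\in\Lambda$ and $l\ne j$ we have $k_j(n_j-n_l)\equiv0\pmod{d_j}$, so $d_j$ divides $k_j$. The $j$th components of the other three sides have greatest common divisor $d_j$, so the normal is primitive.

The area form of $\Lambda$ is $\pm(k_1k_2'-k_2k_1')/(n_4-n_3)$, and its value on the two diagonals is $\pm N$. Pick's formula and (2.1) then give $g$ interior points.

(ii) By (i), the function $\det(k,\cdot)$ has total variation $\sum|k_j|$ around the boundary of $\Delta$. So the lattice width is $w$. We have $w\geq2$ because the $n_j$ are distinct, and $w\le c$ because $(-a,c,a-c,0)\in\Lambda$. A convex region of lattice width $w$ has area at least $3w^2/8$, with equality only for certain triangles [9].

(iii) We have $w=2$ exactly when $n_1+n_4=n_2+n_3$ or three of the $n_j$ form an arithmetic progression. This gives the four cases listed. ∎

The case $N=2c$ is the Toda family of [20], and the other three cases make up the KdV family. Formula (2.1) and Lemma 2.2 give the following values.

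| $N$ | $(a,c)$ | $g$ | $w$ |
|---|---|---|---|
| 4, 5 | (1,2) | 1 | 2 |
| 6 | (1,2), (1,3), (2,3) | 2, 2, 2 | 2, 2, 2 |
| 7 | (1,2), (1,3), (2,3) | 2, 1, 2 | 2, 2, 2 |
| 8 | (1,2), (1,3), (1,4), (2,3), (3,4) | 3, 3, 3, 2, 3 | 2, 3, 2, 2, 2 |
| 9 | (1,2), (1,3), (1,4), (2,3), (2,4), (3,4) | 3, 3, 2, 3, 3, 3 | 2, 3, 2, 3, 2, 3 |

**Example 2.3.** The first recurrence outside both families is
$$\tau_{m+8}\tau_m=\alpha\,\tau_{m+7}\tau_{m+1}+\beta\,\tau_{m+5}\tau_{m+3},$$
which is singled out at the end of [20]. Here $u_m=\tau_m\tau_{m+2}/\tau_{m+1}^2$, and the U-system is six-dimensional. The interior points of $\Delta$ are $(3,2,1,2)$, $(2,1,4,1)$ and $(1,4,2,1)$, which are not collinear.

By the Chinese remainder theorem there is an integer $n_0\geq 0$ with $n_0\equiv n_i\pmod{d_j}$ whenever $i\ne j$. For $\lambda\in(\mathbb C^*)^4$ we impose, for each triple $\{i,j,l\}\subset\{1,2,3,4\}$, the linear equations
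$$\sum_{\mathrm{cyclic}\ (i,j,l)}\kappa_{jl}\,\tau_{m+n_j+n_l}\,\tau_{m+n_0+n_i}\,\lambda_i\,\phi_{m+n_i}=0.\tag{2.4}$$
This is a symmetric form of the reduced linear problem for (1.1).

The ratio of two of the $\tau$-monomials in (2.4) is $\tau_m^F$ with $F=(x^{n_l}-x^{n_0})(x^{n_j}-x^{n_i})$. By the choice of $n_0$, this polynomial is divisible by $G$. Hence, after dividing each equation by one of its $\tau$-monomials, the coefficients are rational functions of $u=(u_0,\dots,u_{2g-1})$.

The system is unchanged by $\lambda_i\to s\mu^{n_i}\lambda_i$, $\phi_m\to\mu^{-m}\phi_m$. So the true spectral variable is the class of $\lambda$ in the two-dimensional torus
$$\mathbb T=(\mathbb C^*)^4/\{(s\mu^{n_i})_i\},$$
whose characters are the $\lambda^k$ with $k\in\Lambda$.

Take the equations for $\{1,2,3\}$ with $0\le m<N-c$ and those for $\{2,3,4\}$ with $a-c\le m<a$. These are $N$ equations for $\phi_0,\dots,\phi_{N-1}$. Denote their determinant by $P(\lambda;u)$.

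**Lemma 2.4.** *$P(\lambda;u)$ is a non-zero polynomial in $\lambda$ whose exponents lie in $\Delta$.*

*Proof.* In the row with index $m$, the variable $\lambda_i$ stands in column $m+n_i$. So $\sum k_j$ and $n\cdot k$ take the same values on all monomials $\lambda^k$ of the determinant. The monomial $\lambda_1^{N-c}\lambda_4^c$ arises from exactly one term, and its exponent lies in $\Delta$. ∎

### 2.3 A nodal spectral curve

Let $S\supset\mathbb T$ be the toric surface of $\Delta$. Let $C_0\subset S$ be the closure of the rational curve $\lambda_i=t-t_i$. On this curve the constant sequences $\tau_m=\phi_m=1$ solve (2.3) and (2.4). Let $p_j$ be the image of $t=t_j$.

**Proposition 2.5.** *The curve $C_0$ has Newton polygon $\Delta$. It meets the $j$th boundary divisor only at $p_j$, with multiplicity $d_j$. Its only singularities are $g$ nodes, which identify pairs of parameters $y_i,\bar y_i$ with distinct $y_1,\dots,y_g$ in the upper half-plane.*

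*Proof.* We first show that $R=\alpha\hat f+\beta\hat h$ has $2g$ simple roots, all on the unit circle, and that none is a root of $G$.

At $x=1$ the ratio $\hat f/\hat h$ equals $a(N-a)/(c(N-c))$. Any other root $\mu$ of $G$ satisfies $\mu^p=\mu^{p'}=1\neq\mu^N$ for some $p\in\{a,N-a\}$ and $p'\in\{c,N-c\}$, and there $\hat f/\hat h=p/p'$. All these values are positive, so $R$ and $G$ have no common root.

Next, $GR=Q+Q^*$, where $Q=1-\alpha x^a-\beta x^c$ and $Q^*=x^NQ(1/x)$. Since $\alpha+\beta=1$, the polynomial $Q$ has no zeros in the open unit disc. Its common zeros with $Q^*$ satisfy $x^a=x^c=1$, so they are roots of $G$. Thus $Q^*/Q$ is a non-constant finite Blaschke product, and the roots of $R$ are solutions of $Q^*/Q=-1$. Such solutions are simple and lie on the unit circle.

Two distinct parameters $t,t'$ have the same image in $\mathbb T$ exactly when, for some $\mu$, a Möbius map with pole $t$ and zero $t'$ sends each $t_i$ to $\mu^{n_i}$. For given $\mu$, a Möbius map with $t_i\mapsto\mu^{n_i}$ exists exactly when the $\mu^{n_i}$ are distinct and have cross-ratio $\alpha$, and it is then unique. Distinctness means that $fh(f-h)\ne0$ at $\mu$. The cross-ratio of the $\mu^{n_i}$ is $h(\mu)/(h(\mu)-f(\mu))$. So the admissible $\mu$ are precisely the roots of $R$.

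For such a root the Möbius map sends the real line to the unit circle, so $t'=\bar t$. The ordered pair $(t,t')$ determines $\mu$. There are therefore exactly $g$ identified pairs, they are disjoint, and the parametrization is birational.

The character $\lambda^k$ has order $k_j$ at $t_j$. By Lemma 2.2(i), this gives the assertions about the boundary and the Newton polygon. In particular $C_0$ has arithmetic genus $g$. The $g$ double points account for all of it, so they are nodes and there are no other singularities. ∎

Let $P_0$ be a real equation of $C_0$, and let $k^{(1)},\dots,k^{(g)}$ be the interior lattice points of $\Delta$. For $H\in\mathbb C^g$ define $C_H\subset S$ by the vanishing of
$$P_H=P_0+\sum_{i=1}^gH_i\lambda^{k^{(i)}}.$$
All these curves meet the boundary in the same way as $C_0$.

By adjunction, the interior monomials give a basis of the dualizing differentials on $C_0$. The residue of such a differential at a node is the value of the monomial there, times a non-zero factor depending only on the node. A differential with no residues is holomorphic on $\mathbb P^1$, hence zero. So the matrix of values of the interior monomials at the nodes is invertible.

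It follows that the smoothing parameters $\eta_1,\dots,\eta_g$ of the nodes are local coordinates at $H=0$. Complete the vanishing cycles $A_i$ to a symplectic basis $A_i,B_i$. The standard degeneration formulae [8, Chapter III] for the period matrix $Z$ give
$$Z_{ij}=\frac{\delta_{ij}}{2\pi\mathrm i}\log\eta_i+\text{holomorphic},\qquad \lim_{\eta\to0}|\operatorname{Im}Z_{ij}|=\frac1\pi\log\left|\frac{y_i-\bar y_j}{y_i-y_j}\right|>0\quad(i\ne j).\tag{2.5}$$

Let $\mathcal H\subset\mathbb C^g$ be the complement of a hypersurface, defined over $\mathbb R$, such that $C_H$ is smooth for $H\in\mathcal H$. We shrink $\mathcal H$ when convenient. For $H\in\mathcal H$ the curve $C_H$ is irreducible of genus $g$, and $\lambda^k$ has divisor $\sum k_jp_j$ for $k\in\Lambda$. Therefore the divisor class $v=\sum k_j^*p_j$ satisfies
$$p_i-p_j\sim(n_i-n_j)\,v.\tag{2.6}$$

### 2.4 Linearization

Let $J_H=\operatorname{Pic}^{g-1}(C_H)$, let $W\subset J_H$ be the theta divisor of effective classes, and let $\mathcal J\to\mathcal H$ be the family of the $J_H$. The next result follows the method of [10, 24].

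**Proposition 2.6.** *There is a birational map $\Theta:\mathcal J\dashrightarrow\mathbb C^{2g}$, defined over $\mathbb R$, with $\Theta(z+v)=\hat\varphi(\Theta(z))$. The function $u_m\circ\Theta$ has divisor $\sum_jG_j\,(W-(m+j)v)$. For general $z\in J_H$, the polynomial $P(\lambda;\Theta(z))$ is a constant multiple of $P_H$. In particular $H_1,\dots,H_g$ are independent rational first integrals of $\hat\varphi$.*

*Proof.* *Step 1: theta function solutions.* Let $\mathcal A$ be the Abel map based at $p_1$, and let $E$ be the prime form, both on the universal cover of $C_H$. By (2.6), we can lift $v$ and the $p_j$ so that $\mathcal A(p_j)=n_jv$. For any four points, Fay's identity [8] states that
$$E_{12}E_{34}\theta_{12}\theta_{34}-E_{13}E_{24}\theta_{13}\theta_{24}+E_{14}E_{23}\theta_{14}\theta_{23}=0,$$
where $E_{ij}$ is the prime form of the $i$th and $j$th points and $\theta_{ij}=\theta(z+\mathcal A_i+\mathcal A_j)$.

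For $k\in\Lambda$, the product $\prod E(p,p_j)^{k_j}$ is single-valued with divisor $\sum k_jp_j$. So there are constants $s_j$ such that $\lambda_j=E(p,p_j)/s_j$ represents the point $p\in C_H$. Consider the symmetric array
$$\rho_{ij}=\frac{E(p_i,p_j)}{s_is_j\kappa_{ij}}\qquad(i\neq j).$$
The boundary point $p_j$ is common to $C_H$ and $C_0$. Comparing its two descriptions gives $\rho_{ji}=r_j\mu_j^{n_i}$ for some non-zero $r_j,\mu_j$.

The identity $\rho_{ij}\rho_{jl}\rho_{li}=\rho_{ji}\rho_{lj}\rho_{il}$ says that $(\mu^k)^{n\cdot k'}=(\mu^{k'})^{n\cdot k}$ for $k=e_i-e_l$ and $k'=e_j-e_l$. By bilinearity this holds for all integer vectors $k,k'$ with sum zero. Taking $k'=k^*$ gives $\mu_j=\mu_1q^{n_j}$ with $q=\mu^{k^*}$. By symmetry, $\rho_{ij}=r\mu_1^{n_i+n_j}q^{n_in_j}$ for a constant $r$.

Multiplying $s_j$ by $\sqrt r\,\mu_1^{n_j}$ does not change the point of $\mathbb T$, so we may assume that $\rho_{ij}=q^{n_in_j}$. Apply Fay's identity to $(p_1,p_2,p_3,p_4)$ and to $(p,p_i,p_j,p_l)$. It shows that
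$$\tau_m=q^{m^2/2}\,\theta(z+mv),\qquad \phi_m=\frac{q^{m^2/2}\,\theta(z+\mathcal A(p)+mv)}{\tau_{m+n_0}}\tag{2.7}$$
solve (2.3) and (2.4).

*Step 2: rationality.* Identify the Jacobian with $J_H$ so that $\theta$ vanishes on $W$. Since $G(1)=G'(1)=0$, the quantity $u_0=\tau_0^G$ is a rational function of $z\in J_H$ with the stated divisor, and $u_m(z)=u_0(z+mv)$.

No other multiple $\rho u_0$ gives a solution of (2.2). Indeed, $av$ and $(N-a)v$ are non-zero by (2.6), so $u_0^{\hat f}$ is non-constant. Then (2.2) forces $\rho^{\hat f(1)}=\rho^{\hat h(1)}=1$, whence $\rho=1$. Being the unique solution of algebraic conditions, $u_0$ is defined over $\mathbb R(H)$. This gives $\Theta$, and by shrinking $\mathcal H$ we remove any vertical components from the divisor of $u_0$.

*Step 3: birationality.* By (2.7), $P(\lambda;\Theta(z))$ vanishes on $C_H$. By Lemma 2.4 it is a non-zero constant multiple of $P_H$, so $\Theta(z)$ determines $H$.

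The determinant vanishes simply along $C_H$, so the kernel is one-dimensional there. Thus $\Theta(z)$ also determines the function $\lambda^{k^*}\phi_1/\phi_0$ on $C_H$. Its divisor is $D_1-D_0+\sum k_j^*p_j$, where $D_m$ is the zero divisor of $\theta(z+\mathcal A(p)+mv)$, of degree $g$.

For general $z$ the $D_m$ avoid the $p_j$. They also satisfy $D_0\cap D_1=\emptyset$, because $v\ne0$ and so $W\cap(W+v)$ has codimension two. Hence $D_0$ is determined, and with it $z$. So $\Theta$ is generically injective, and both spaces have dimension $2g$. ∎

## 3 Monodromy of the spectral curves

Let $V=H_1(C_H,\mathbb C)$. Let $V_*$ be the set of classes in $H_1(C_H,\{p_1,\dots,p_4\};\mathbb C)$ with boundary $\sum k_j^*p_j$, which is an affine space over $V$. The monodromy group $\Gamma$ of the family over $\mathcal H$ acts linearly on $V$ and affinely on $V_*$. It does not change when $\mathcal H$ is shrunk.

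Write $\Pi$ for integration of a basis of holomorphic differentials. The Hodge decomposition of $V$ is $\ker\Pi\oplus\overline{\ker\Pi}$. We use two theorems of Deligne [6, 4.1.2 and 4.2.6] for smooth projective families over a smooth algebraic base: the monodromy representation is semisimple, and the Hodge components of a monodromy-invariant tensor are monodromy-invariant.

**Lemma 3.1.** *An endomorphism of $V$ that commutes with a subgroup of finite index in $\Gamma$ is a scalar. Consequently $V$ is irreducible, and $\operatorname{End}\operatorname{Jac}(C_H)=\mathbb Z$ for very general $H$.*

*Proof.* Work near $H=0$, with the basis used in (2.5). The subgroup contains a power of each Picard–Lefschetz transvection. So an endomorphism $\Phi$ commuting with it also commutes with each map $x\mapsto\langle x,A_i\rangle A_i$. This gives
$$\Phi A_i=\epsilon_iA_i,\qquad \Phi B_j=\epsilon_jB_j+\sum_ir_{ij}A_i$$
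for some numbers $\epsilon_i$ and $r_{ij}$.

By Deligne's theorem on the corresponding finite cover of $\mathcal H$, the same holds for each Hodge component of $\Phi$. A component of type $(1,-1)$ or $(-1,1)$ is nilpotent, so it kills all the $A_i$. It also kills one of $\ker\Pi$ and $\overline{\ker\Pi}$, each of which is complementary to the span of the $A_i$. So it is zero, and $\Phi$ preserves the Hodge decomposition.

In normalized coordinates, $\Phi$ therefore acts as $\operatorname{diag}(\epsilon_i)$ on the periods and on their conjugates. Applying this to $B_j$ gives
$$(\epsilon_i-\epsilon_j)Z_{ij}=r_{ij}=(\epsilon_i-\epsilon_j)\bar Z_{ij}.$$
By (2.5), all the $\epsilon_i$ are equal and $r_{ij}=0$.

Irreducibility now follows from semisimplicity. The endomorphisms of a very general fibre are defined over a finite extension of $\mathbb C(H)$, so they commute with a subgroup of finite index and are integers. ∎

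**Lemma 3.2.** *If (1.3) does not hold, then $\Gamma$ has no fixed point in $V_*$.*

*Proof.* Let $Y=\{(H,\lambda)\in\mathbb C^g\times\mathbb T:P_H(\lambda)=0\}$, and let $Y_{\mathcal H}$ be its part over $\mathcal H$. Solving for $H_1$ shows that $Y\cong\mathbb T\times\mathbb C^{g-1}$.

By duality, a fixed point gives an invariant class in $H^1(C_H\setminus\{p_j\},\mathbb C)$ with residues $k_j^*$. After shrinking $\mathcal H$, the fibration $Y_{\mathcal H}\to\mathcal H$ has a finite unramified multisection. Then $H^2(\mathcal H,\mathbb C)\to H^2(Y_{\mathcal H},\mathbb C)$ is injective, and the Leray spectral sequence shows that the class extends to $Y_{\mathcal H}$.

Now $Y_{\mathcal H}$ is the complement of a hypersurface in affine space. Its first cohomology is therefore spanned by the forms $\mathrm d\log F$, where $F$ is a nowhere vanishing regular function. So $k^*$ lies in the complex span, hence in the rational span, of the vectors of orders of such functions at the $p_j$. Consequently there is such an $F$ and an integer $\ell\ge1$ with
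$$\operatorname{div}\big(F|_{C_H}\big)=\ell\sum k_j^*p_j.\tag{3.1}$$
We show that this is impossible.

*The case $(N,a,c)=(7,1,3)$.* Here (3.1) gives $\hat\varphi^\ell=\mathrm{id}$. After rescaling, the U-system is the Lyness recurrence $u_{m+2}u_m=u_{m+1}+\varkappa$ with $\varkappa=\beta/\alpha^2$. Its third iterate preserves the line $u_0=-1$ and acts on it by $u_1\mapsto(1-\varkappa)/(u_1+\varkappa)$. The matrix of this Möbius map is non-scalar, with eigenvalues $1$ and $\varkappa-1$. So the map has infinite order when $\varkappa>0$ and $\varkappa\ne1$.

*All other cases.* We claim that the set of $H$ for which $P_H$ factors on $\mathbb T$ has codimension at least two.

A factorization gives a Minkowski decomposition $\Delta=\Delta_1+\Delta_2$. Both summands are two-dimensional, because $\Delta$ has no parallel sides. Let $\Delta_i$ have area $N_i/2$ and $g_i$ interior points, and write $N=N_1+N_2+2e$, so that $e$ is the mixed area. On each side of $\Delta$, the polynomial $P_H$ restricts to a power of a fixed binomial. So, after normalization, the boundary coefficients of the factors are fixed, and the factors depend on at most $g_1+g_2$ parameters.

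Pick's formula gives $g=g_1+g_2+e-1$, so the claim holds if $e\ge3$. Suppose that $e\le2$. Minkowski's inequality gives $N_1N_2\le e^2\le4$, and hence $N\le9$. If $g_2>0$, then $N_2\ge3$ and $N_1=1$. In that case $\Delta_1$ is a unimodular triangle and $\Delta_2$ fits inside a translate of $2\Delta_1$, which has no interior lattice point. So $g_2=0$, likewise $g_1=0$, and $g=1$.

Each summand has at least three boundary points, so $N=\sum d_j\ge6$. By the table in Section 2.2, the only case with $g=1$ and $6\le N\le 9$ is $(7,1,3)$. This proves the claim.

It follows that every component of $Y\setminus Y_{\mathcal H}$ is the full, reduced preimage of an irreducible hypersurface in $\mathbb C^g$. So $F$ is a rational function of $H$ times a unit on $Y$, and such a unit is a constant multiple of some $\lambda^k$ with $k\in\Lambda$. Then (3.1) gives $\ell k^*\in\Lambda$, contradicting $n\cdot k^*=1$. ∎

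**Proposition 3.3.** *Suppose that (1.3) does not hold. Transport any symplectic basis $A_i,B_i$ and any $\gamma\in V_*$ over a ball in $\mathcal H$, and let $\omega_1,\dots,\omega_g$ be the holomorphic differentials normalized on the $A_i$. Then the Jacobian determinant of*
$$H\mapsto\nu(H)=\Big(\int_\gamma\omega_1,\dots,\int_\gamma\omega_g\Big)$$
*does not vanish identically.*

*Proof.* Let $\bar\Gamma$ be the Zariski closure of $\Gamma$ in the affine group of $V_*$. The translations in $\bar\Gamma$ form an invariant subspace of $V$, which is $0$ or $V$ by Lemma 3.1. If it were $0$, then $\bar\Gamma$ would act faithfully and irreducibly on $V$. It would then be reductive and would fix a point of $V_*$, contrary to Lemma 3.2. So $\bar\Gamma$ contains all translations.

We have $\nu=\Pi(A)^{-1}\Pi(\gamma)$, where $\Pi(A)$ is the matrix of $A$-periods. Suppose that $\det(\partial\nu/\partial H)\equiv0$. By analytic continuation, the same identity holds with $(A,\gamma)$ replaced by $(\sigma A,\sigma\gamma)$ for every $\sigma\in\Gamma$. For fixed $H$, and after clearing powers of $\det\Pi(\sigma A)$, this is a polynomial condition on $\sigma$. So it holds on $\bar\Gamma$.

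Translation by $\sum b_jB_j$ gives $\det\partial(\nu+Zb)/\partial H=0$ for all $b\in\mathbb C^g$. The part of highest degree in $b$ is
$$\det\frac{\partial(Zb)}{\partial H}=0\qquad\text{for all }b.\tag{3.2}$$

Condition (3.2) does not depend on the symplectic basis. Indeed, $\partial(Zb)=\Pi(A)^{-1}(\partial\Pi)(x_b)$, where $x_b=\sum b_jB_j-\sum(Zb)_iA_i$ runs through $\ker\Pi$. So (3.2) continues analytically to the basis used in (2.5). But there, for $b=(1,\dots,1)$,
$$\frac{\partial(Zb)_i}{\partial\eta_j}=\frac{\delta_{ij}}{2\pi\mathrm i\,\eta_i}+O(1),$$
and this matrix is invertible for small $\eta$. ∎

## 4 Lax pairs of minimal size

A *Lax pair of size $K$* consists of $K\times K$ matrices $\mathbf L,\mathbf M$, rational in $u$ and in a spectral parameter $\zeta$, with $\det\mathbf M\not\equiv0$ and
$$\mathbf L(\hat\varphi(u),\zeta)\,\mathbf M(u,\zeta)=\mathbf M(u,\zeta)\,\mathbf L(u,\zeta).\tag{4.1}$$
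We call it *linearizing* if, on a general level set of $H$, the following two conditions hold.

- The spectral curve $\det(\mathbf L-\xi\mathbf 1)=0$ is constant, reduced and irreducible.
- The eigenvector line bundle gives a birational map from the level set to a component of the Picard variety of the normalized spectral curve.

A lower bound on $K$ needs some condition of this kind, since any first integral is a $1\times1$ solution of (4.1).

**Theorem 4.1.** *The U-system (2.2) has a linearizing Lax pair of size $w<\sqrt{4N/3}$ with spectral curve $C_H$, and it has no linearizing Lax pair of smaller size. In particular, a linearizing $2\times2$ Lax pair exists if and only if (1.2) is of discrete Toda or discrete KdV type.*

The proof occupies the next two subsections.

### 4.1 Construction

Choose $k\in\Lambda$ with $\sum|k_j|=2w$, and complete it to a basis $k,k'$ of $\Lambda$. Put $\zeta=\lambda^k$ and $\xi=\lambda^{k'}$. For $r\in\mathbb Z^4$ with $\sum r_j=1$, let $\psi(r)=\lambda^r\phi_{n\cdot r}$. Then
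$$\psi(r+k)=\zeta\,\psi(r),\qquad\psi(r+k')=\xi\,\psi(r).$$
Equation (2.4) is a relation, with three non-zero coefficients, between the values of $\psi$ on any *triangle* $\{r'+e_i,r'+e_j,r'+e_l\}$ with $\sum r'_j=0$.

Choose a staircase $0=o_0,o_1,\dots,o_w=k$, each of whose steps has the form $e_i-e_j$ with $k_i>0>k_j$. Set
$$\Psi(r)=\big(\psi(r+o_0),\dots,\psi(r+o_{w-1})\big)^T.$$

Consider a step $\delta=e_i-e_j$ and a shift $\delta'=e_p-e_q$. There is a linear relation between the values of $\psi$ at $r$, $r+\delta$, $r+\delta'$ and $r+\delta+\delta'$, as follows.

- If $\delta'=\pm\delta$, two of the four points coincide, and we equate their values.
- If $\{i,j\}$ and $\{p,q\}$ share exactly one index, three of the points form a triangle. The point omitted is $r+\delta+\delta'$ if $q=j$, it is $r+\delta'$ if $q=i$, it is $r$ if $p=i$, and it is $r+\delta$ if $p=j$.
- If all four indices differ, the point $r+e_i-e_q$ forms a triangle with $r$ and $r+\delta'$, and another with $r+\delta$ and $r+\delta+\delta'$. We eliminate its value from the two relations.

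In every case the coefficient of $\psi(r+\delta')$ vanishes only if $q=i$, and that of $\psi(r+\delta+\delta')$ only if $q=j$.

Writing these relations for the $w$ steps gives
$$\mathbf X(\zeta)\,\Psi(r+\delta')=\mathbf Y(\zeta)\,\Psi(r),$$
with cyclic bidiagonal matrices whose corner entries carry a factor $\zeta$. Up to sign, the two terms of $\det\mathbf X$ are the product of the diagonal entries and the product of the off-diagonal entries. The first can vanish only if $k_q>0$, and the second only if $k_q<0$. They have different degrees in $\zeta$, so $\mathbf X$ is invertible.

Fix $r$, and write $k'$ and $k^*$ as sums of vectors $e_p-e_q$. Multiplying the corresponding matrices $\mathbf X^{-1}\mathbf Y$ gives $w\times w$ matrices, rational in $u$ and $\zeta$, such that
$$\mathbf L\,\Psi(r)=\Psi(r+k')=\xi\,\Psi(r),\qquad \mathbf M\,\Psi(r)=\Psi(r+k^*).$$

Now take $u=\Theta(z)$ general and use the solution (2.7). The ratios $\psi(r'')/\psi(r)$ are rational functions on $C_H$, with divisors
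$$D_{n\cdot r''}-D_{n\cdot r}+\sum_j(r''_j-r_j)p_j.\tag{4.2}$$
The $\mathbb C(\zeta)$-span of the $w$ components of $\Psi(r)/\psi(r)$ contains all these ratios, and so contains all powers of $\xi$. Hence it is the function field $\mathbb C(\zeta,\xi)$ of $C_H$. This field has degree $\frac12\sum|k_j|=w$ over $\mathbb C(\zeta)$, so the components form a basis.

The same holds at $r+k^*$, so $\mathbf M$ is invertible. The matrix $\mathbf L$ represents multiplication by $\xi$, so its spectral curve is birational to $C_H$. Replacing $r$ by $r+k^*$ replaces $m$ by $m+1$ in all coefficients. Hence both sides of (4.1) send $\Psi(r)$ to $\xi\,\mathbf M\Psi(r)$, and (4.1) follows from the independence of the components.

Finally, $D_{n\cdot r}$ and $D_{n\cdot(r+o_1)}$ are disjoint for general $z$, by (2.6) and the argument in Step 3 of Proposition 2.6. So (4.2) shows that the eigenvector bundle is, up to duality, the bundle of $D_{n\cdot r}$ plus a fixed divisor. Its class is $\pm z$ plus a constant, and the Lax pair is linearizing.

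### 4.2 The lower bound

For curves transverse to the toric boundary, the following lemma is contained in [5]; see also [22]. We include a proof, by Lazarsfeld's method [25], that allows tangency.

**Lemma 4.2.** *For $H\in\mathcal H$, every non-constant rational function on $C=C_H$ has degree at least $w$.*

*Proof.* If $w=2$, this holds because $g\ge1$. In Example 2.3, the three interior points form a unimodular triangle. The canonical map is then birational, so $C$ is not hyperelliptic.

In all remaining cases either $w=3$ and $N\ge9$, or $w\ge4$ and $N>3w^2/4$. Since $N$ is an integer, it follows that
$$N>4(w-1),\qquad 2N>(w+1)^2.\tag{4.3}$$

Pass to a smooth toric resolution of $S$, on which $C$ is nef and $C^2=N$. Suppose that a line bundle $\mathcal L$ on $C$ of degree $\ell<w$ is generated by two independent sections. Let $\mathcal E$ be the dual of the kernel of $\mathcal O^2\to\mathcal L$. This is a rank two bundle with $c_1=C$, $c_2=\ell$ and $H^0(\mathcal E^\vee)=0$, and there is an exact sequence
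$$0\to\mathcal O^2\to\mathcal E\to\mathcal O_C(C)\otimes\mathcal L^{-1}\to0.$$
The last term has degree $N-\ell\geq g$, so it has a non-zero section. Since $H^1(\mathcal O)=0$, the bundle $\mathcal E$ is globally generated outside a finite set.

By (4.3), $c_1^2>4c_2$. Bogomolov's instability theorem [25] then gives an exact sequence
$$0\to\mathcal O(C-D)\to\mathcal E\to\mathcal I\otimes\mathcal O(D)\to0,$$
where $\mathcal I$ is the ideal of a finite scheme and $C-2D$ has positive degree on every ample class. With $e=C\cdot D$, we obtain
$$e\le N/2,\qquad \ell\ge e-D^2.$$
The bundle $\mathcal O(D)$ is generated outside a finite set, so it is nef. It is non-trivial because $H^0(\mathcal E^\vee)=0$. So it corresponds to a lattice polygon $\Delta'$ that is not a point, and $e$ is the mixed area of $\Delta$ and $\Delta'$.

If $\Delta'$ is a segment, then $D^2=0$ and $\ell\ge e\ge w$, a contradiction.

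Otherwise $\Delta'$ contains a unimodular triangle $\Sigma$, and $\Delta$ fits inside a translate of $e\Sigma$. A proper convex subpolygon of $e\Sigma$ misses a vertex, so it has lattice width less than $e$. As $\Delta$ is a quadrilateral, $e\ge w+1$. The Hodge index theorem gives $D^2\le e^2/N$, and $e-e^2/N$ increases for $e\le N/2$. So by (4.3),
$$\ell\ge w+1-\frac{(w+1)^2}{N}>w-1,$$
which is again a contradiction. ∎

Now let a linearizing Lax pair of size $K$ be given. Take $H$ very general, and let $C'$ be the normalized spectral curve. By Proposition 2.6, $\operatorname{Jac}(C')$ is birational to $\operatorname{Jac}(C_H)$, and hence isomorphic to it. By Lemma 3.1 this abelian variety has only one principal polarization. Torelli's theorem gives $C'\cong C_H$.

The function $\zeta$ has degree $K$ on $C'$, so $K\ge w$ by Lemma 4.2. Together with Lemma 2.2, this completes the proof of Theorem 4.1. ∎

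**Remark 4.3.** A covering of $C_H$ has gonality at least that of $C_H$. So $K\ge w$ also holds for any Lax pair whose spectral curve is irreducible and covers $C_H$.

**Example 4.4.** For $(N,a,c)=(8,1,4)$, the vector $k=(1,-1,-1,1)$ gives a $2\times2$ pair of genus 3, in place of the $4\times4$ pair of genus 9 in [20]. For Example 2.3 the minimal size is 3.

The order $\sqrt N$ cannot be lowered in general. If $a=1$ and $N=c^2+1$, then $k_2=c(k_2+k_3+ck_4)$ on $\Lambda$. So a non-zero $k\in\Lambda$ has $|k_2|\ge c$ or $|k_3|\ge c$, and $w=c=\sqrt{N-1}$.

## 5 Non-degeneracy of the Liouville tori

**Theorem 5.1.** *Suppose that (1.3) does not hold. Then $H_1,\dots,H_g$ are in involution, and there is an invariant open subset $\mathcal U\subset\mathbb R^{2g}_{>0}$ of full measure that is fibred by invariant Lagrangian tori. In action-angle variables near any of these tori,*
$$\hat\varphi(I,\vartheta)=(I,\vartheta+\nu(I)),\qquad\det\frac{\partial\nu}{\partial I}\ne0.$$
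*If (1.3) holds, then $\hat\varphi^5=\mathrm{id}$.*

*Proof.* The last statement is Lyness's classical identity. We prove the rest in four steps.

*Step 1: real frequencies.* For real $H\in\mathcal H$, the curve $C_H$ and the points $p_j$ are real. The integral cycles fixed by conjugation form a primitive Lagrangian lattice, and we take $A_1,\dots,A_g$ to be a basis of it. The normalized differentials identify the identity component of the real Jacobian with $\mathbb R^g/\mathbb Z^g$.

Let $\gamma_0$ be an integral chain with boundary $\sum k_j^*p_j$, and put $\gamma=(\gamma_0+\bar\gamma_0)/2$. Then $2v$ lies in the identity component and has coordinates $2\nu$, with $\nu$ as in Proposition 3.3. A non-zero holomorphic function has a real zero set of measure zero. So for almost every real $H$ we have $\det(\partial\nu/\partial H)\ne0$, and $1,\nu_1,\dots,\nu_g$ are linearly independent over $\mathbb Q$.

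Almost every positive $u$ is therefore $\Theta(z)$ for a real point $z\in J_H$ with such an $H$. We may also assume that the whole orbit $z+\mathbb Zv$ avoids $W$ and lies where $\Theta$ is a local isomorphism. The closure $\mathcal T$ of this orbit consists of one or two components of $J_H(\mathbb R)$, and every forward orbit in $\mathcal T$ is dense.

*Step 2: $\mathcal T$ avoids the theta divisor.* By (2.2), the rational function $\alpha u_0^{-\hat f}$ takes values in $(0,1)$ on the orbit of $z$. At a variable point $z'$, it is a non-zero constant times
$$\frac{\theta(z'+av)\,\theta(z'+(N-a)v)}{\theta(z')\,\theta(z'+Nv)}.$$
By density and continuity, if $z'\in\mathcal T\cap W$ then $z'+av$ or $z'+(N-a)v$ lies in $W$.

Repeating this, the forward orbit of such a point $z'$ would lie in the closed set $\bigcup_{0\le j<N}(W-jv)$. This set would then contain $\mathcal T$, and in particular $z$, contrary to the choice of $z$. So $\mathcal T\cap W=\emptyset$.

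Hence $\Theta$ is regular on $\mathcal T$, and its coordinates there are non-zero, so positive. The points of $\mathcal T$ at which $\Theta$ is a local isomorphism form a non-empty open invariant subset, so they are all of $\mathcal T$. Since $\Theta$ is birational, it embeds $\mathcal T$ in the positive orthant.

*Step 3: $\mathcal T$ is connected.* The parity of the degree of a real divisor on an oval of $C_H(\mathbb R)$ depends only on its class. Let $O$ be an oval containing some $p_j$, and let $z'\in\mathcal T$.

The class $z'+p_j$ has degree $g$, so it contains an effective real divisor. If this divisor contained a point $p\in O$, then $z'+p_j-p$ would lie in $W$. Moving $p$ along $O$ shows that it would also lie in $\mathcal T$, which is impossible. So $z'$ has odd degree on $O$. The same applies to $z'+v$, so $v$ has even degree on $O$.

On the other ovals the divisor $\sum k_j^*p_j$ has degree zero. Sliding its points along the ovals therefore deforms it to twice a real divisor of degree zero. Twice a real class is a norm from the connected complex Jacobian, so it lies in the identity component. Thus $v$ lies in that component, and $\mathcal T$ is a single torus. On it $\hat\varphi$ is the translation by $\nu$, up to a locally constant vector of half-integers.

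*Step 4: the Lagrangian fibration.* Avoidance of $W$, positivity, the embedding property and $\det(\partial\nu/\partial H)\neq0$ all persist when $H$ varies slightly. Let $\mathcal U$ be the union of the images of all invariant tori with these properties. It is open and invariant, and it has full measure by Steps 1–3.

On a torus with dense orbits, the restriction of $\hat\omega$ is translation-invariant, so it has constant coefficients. It is also exact, because $\hat\omega$ is exact on the orthant. So it vanishes; this argument goes back to Herman. By continuity all the tori are Lagrangian.

Hence $\{H_i,H_j\}=0$ on $\mathcal U$, and so identically. The Liouville–Arnold theorem provides actions $I$, which are local coordinates on the space of tori, as is $H$. Therefore $\det(\partial\nu/\partial I)\ne0$. ∎

**Corollary 5.2.** *Suppose that (1.3) does not hold.*

(i) *The field of rational first integrals of $\hat\varphi$ is $\mathbb C(H_1,\dots,H_g)$, and every continuous first integral on $\mathcal U$ is constant on the tori. In particular $\hat\varphi$ is not superintegrable.*

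(ii) *Periodic points are dense in $\mathbb R^{2g}_{>0}$. For every sufficiently large integer $\ell$ there is a $g$-dimensional torus of positive points of least period $\ell$.*

(iii) *Near each torus in $\mathcal U$, invariant tori filling a set of positive measure persist under sufficiently small real-analytic symplectic perturbations of $\hat\varphi$ on the orthant.*

*Proof.* (i) Almost every torus carries a dense orbit. So a continuous first integral is constant on these tori, and then on all of them. Each real torus is Zariski dense in its fibre $J_H$. A rational first integral is therefore constant on the general fibre of $\mathcal J$, and is a rational function of $H$.

(ii) The frequency map is open, so tori with rational frequency vector are dense. Its image contains a cube. For large $\ell$ this cube contains a vector $(m_1,\dots,m_g)/\ell$ with $m_1$ coprime to $\ell$, and the corresponding torus has least period $\ell$.

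(iii) Symplectic maps of the orthant are exact, so this is the KAM theorem for maps [3]. ∎

**Remark 5.3.** In [20] the coefficient $\alpha$ is allowed to have period $c$. If $\gcd(c,a(N-a))=1$, a positive coefficient of this kind can be made constant by a $c$-periodic gauge transformation. Indeed, on $c$-periodic sequences the shift polynomial $h$ acts as zero, while $f$ is invertible on those of mean zero. Theorem 5.1 then applies to the composition of $c$ successive maps. This covers the order 8 example with period 4 that is worked out in [20], when its coefficients are positive.

## 6 Conclusions

For every plane wave reduction of (1.1) with positive constant coefficients, the quadrilateral $\Delta$ gives both the number of degrees of freedom and the least size of a linearizing Lax pair. The Toda and KdV families are exactly the cases of lattice width two. Apart from the Lyness 5-cycle, every U-system is a non-degenerate integrable map whose rational first integrals all come from its spectral curve.

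Three questions are not settled here. Theorem 5.1 gives non-degeneracy on an open set of full measure, and does not locate the tori on which it fails. Theorem 4.1 does not exclude a smaller Lax pair whose Jacobian merely contains $\operatorname{Jac}(C_H)$ as an isogeny factor. Finally, periodic coefficients that cannot be gauged away, and coefficients that are not positive, would need a different degenerate curve in place of $C_0$.
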